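\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\db}{\bar\partial}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\begin{document}

\title{Neighborhoods of finite Ueda type in higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $Y$ be a compact submanifold of a complex manifold $X$, with normal
bundle $N$. When $N$ has negative curvature, small tubes around $Y$ are
pseudoconvex, and when it has positive curvature they are pseudoconcave.
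When $N$ is unitary flat, the shape of the tubes depends on the higher
order terms of the embedding.

For a curve on a surface this case was studied by Ueda \cite{ueda}.
He introduced the {\it type} $n\in\{1,2,\dots,\infty\}$ of the pair
$(Y,X)$, which records the first order at which the flat structure of $N$
fails to extend. Write $\delta$ for the distance to $Y$. If $n$ is finite,
he proved that a punctured neighborhood of $Y$ carries strictly
plurisubharmonic functions of growth $\delta^{-a}$ for every $a>n$, while
plurisubharmonic functions of growth $\delta^{-a}$ with $a<n$ are constant
near $Y$.

Koike \cite{koike} defined the type in any codimension $r$ and proved
linearization theorems for pairs of infinite type. He left open the problem
of finding the counterpart of these two theorems of Ueda: which
plurisubharmonic functions exist near a submanifold of finite type, and are
its neighborhoods pseudoconcave?

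The answer depends on the holonomy group of $N$. We solve the problem when
all symmetric powers of $N$ are stable, which is the generic case on a curve
of genus $\geq 2$. We also show that stability of $N$ alone does not
imply pseudoconcavity.

In codimension $r$ the Levi form of $-\log\delta$ has $r-1$ negative
eigenvalues in the normal directions, so the relevant functions are the
$(r-1)$--plurisubharmonic ones; cf.\ \cite{h-m}. We call an upper
semicontinuous function $\varphi$ {\it $q$--plurisubharmonic} if, whenever
$g$ is $C^2$ and $\varphi-g$ has a finite local maximum at $x$, the Levi
form of $g$ at $x$ has at most $q$ negative eigenvalues. If $\varphi$ is
$C^2$, this says that its own Levi form has at most $q$ negative eigenvalues.

\begin{thm}\label{main.thm}
Let $X$ be a complex manifold and $Y\subset X$ a connected compact K\"ahler
submanifold of positive dimension and of codimension $r$. Assume that the
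normal bundle $N$ is unitary flat, that $S^kN$ is stable for every $k\geq 1$,
and that $(Y,X)$ has finite type $n$.
\begin{enumerate}
\item If $a>2n/(r+1)$, then there are a neighborhood $V\supset Y$ and a
smooth function $\Phi$ on $V\setminus Y$, without critical points, such that
$$
C^{-1}\delta^{-a}\leq \Phi\leq C\delta^{-a}
$$
and the Levi form of $\Phi$ has at least two positive eigenvalues at
every point.
\item If $0<a<2n/(r+1)$, then every $(r-1)$--plurisubharmonic function
$\varphi\leq C\delta^{-a}$ on a punctured neighborhood of $Y$ is bounded
from above near $Y$.
\end{enumerate}
\end{thm}

\begin{rem}\label{main.rem}
(1) If $Y$ is a curve then $\dim X=r+1$, so a function with two positive
eigenvalues is $(r-1)$--plurisubharmonic. Thus for curves the exponent
$2n/(r+1)$ is optimal in both statements. It does not depend on the
obstruction class that defines the type.

(2) For $r=1$ the stability assumption is automatic and we recover Ueda's
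exponent.

(3) On a curve of genus $\geq 2$, stable bundles of degree 0 are unitary
flat \cite{nar-ses}, and a very general one has all its symmetric powers
stable. These are the bundles of Mumford's example and of its extension to
higher rank \cite{sub}.

(4) For an arbitrary unitary flat $N$ we give a sufficient criterion in
(\ref{general.thm}), but not a necessary and sufficient one. We do not treat
the critical value $a=2n/(r+1)$ or pairs of infinite type.
\end{rem}

As a result, $Y$ has several of the properties that are known for
submanifolds with positive normal bundle; compare \cite{schneider, n-r}.

\begin{cor}\label{main.cor}
Let $(Y,X)$ be as in (\ref{main.thm}) and let $W$ be any connected
neighborhood of $Y$.
\begin{enumerate}
\item $Y$ has a fundamental system of pseudoconcave neighborhoods, and every
plurisubharmonic function on $W$ is constant near $Y$. If $r\geq 2$, the same
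holds for plurisubharmonic functions on $W\setminus Y$.
\item $H^0(W,E)$ is finite dimensional for every holomorphic vector bundle
$E$, and the field of meromorphic functions on $W$ has transcendence degree
$\leq\dim X$.
\item If $X$ is projective, then the image of $\pi_1(Y)\to\pi_1(X)$ has
finite index.
\item If $X$ is compact and $Y$ is a curve, then $H^i(X\setminus Y,F)$ is
finite dimensional for every coherent analytic sheaf $F$ and every $i\geq r$.
\end{enumerate}
\end{cor}

The next result shows that all types occur, and that some assumption on the
holonomy is needed.

\begin{prop}\label{exmp.prop}
Let $Y$ be a smooth projective curve of genus $\geq 2$.
\begin{enumerate}
\item Let $N$ be a unitary flat bundle of rank $\geq 2$ with stable
symmetric powers. For every $n\geq 1$ there is a smooth projective
$X\supset Y$ with normal bundle $N$ such that $(Y,X)$ has type $n$.
\item For every $r\geq 3$ there is a smooth projective $X\supset Y$ such
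that the normal bundle is stable and unitary flat of rank $r$, the type is
$1$, and there is a nonconstant holomorphic function near $Y$.
\end{enumerate}
\end{prop}

\begin{say}[Comparison with earlier work]
The hypersurface case is developed in \cite{ueda, neeman}. In higher
codimension, the theorems of Koike \cite{koike} and of Gong--Stolovitch
\cite{g-s} concern the case when all the formal obstructions vanish. We know
of no earlier version of (\ref{main.thm}) with $r\geq 2$.

From \cite{ueda} we take the plan of correcting the distance function order
by order, starting with a harmonic representative of the first obstruction.
Ueda works with $w^{-n}$, where $w$ is a local equation of $Y$, and this has
no analog for $r\geq 2$. In fact, for $r\geq 2$ the leading term of the Levi
form can change sign on the unit sphere of a fiber of $N$.

Instead we show that, after a further correction, this term is replaced by
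its average over the holonomy group. This is the familiar corrector argument
of homogenization theory. If the symmetric powers are stable, the average is
an integral over the whole sphere, which we compute exactly.
\end{say}

\section{Holonomy groups and Ueda classes}

Throughout, $Y\subset X$ is a connected compact submanifold of dimension
$m\geq 1$ and codimension $r$, $\omega$ is a K\"ahler form on $Y$, and $N$
has a fixed flat Hermitian metric. The flat connection is denoted by $D$,
and $\langle\ ,\ \rangle$ is linear in the first variable.

\begin{defn}
Identify one fiber of $N$ with $\C^r$. The {\it holonomy group}
$K\subset U(r)$ is the closure of the image of $\pi_1(Y)$.

A unitary flat bundle on $Y$ is stable iff its monodromy is irreducible
\cite{nar-ses, kob}. Thus $S^kN$ is stable iff $S^k\C^r$ is an irreducible
$K$-module.
\end{defn}

As in \cite{b-k}, stability of the symmetric powers is best studied through
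the Zariski closure of the holonomy. We need only the following.

\begin{lem}\label{trans.lem}
If $S^kN$ is stable for every $k\geq 1$, then $K$ acts transitively on
$\p^{r-1}$.
\end{lem}

Proof. The Zariski closure $G$ of $K$ is reductive and $K$ is a maximal
compact subgroup of it. Take a closed $G$-orbit in $\p^{r-1}$. The forms of
degree $k$ that vanish on it make up a proper submodule of $(S^k\C^r)^*$,
which has to be zero. So the orbit is all of $\p^{r-1}$. The identity
component $G^0$ is then also transitive, with a parabolic stabilizer $P$,
and $G^0=K^0P$ by the Iwasawa decomposition. \qed

\begin{defn}[The type \cite{ueda, koike}]\label{type.defn}
Let $V$ be a smooth tubular neighborhood of $Y$ with retraction $p:V\to Y$.
We choose $p$ so that $dp$ is complex linear at the points of $Y$, and we
shrink $V$ whenever needed. The flat bundle $\tilde N:=p^*N$ is a
holomorphic bundle on $V$.

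Let $I$ be the ideal sheaf of $Y$. The identity of $N$ is a section of
$\tilde N\otimes I/I^2$. The pair $(Y,X)$ has {\it type $n$} if this section
lifts to $\tilde N\otimes I/I^{n+1}$ but not to $\tilde N\otimes I/I^{n+2}$.

Assume this from now on and fix a lift. It is given by holomorphic sections
$w^{(j)}$ of $\tilde N$ on open sets $V_j$ covering $Y$, such that
$w^{(k)}-w^{(j)}\in I^{n+1}\tilde N$. The leading terms $h_{jk}$ of these
differences form a cocycle. Its class
$$
u\in H^1\bigl(Y,N\otimes S^{n+1}N^*\bigr)
$$
is the {\it Ueda class}. It is the obstruction to lifting one step further,
so $u\neq 0$.

Let $v$ be the harmonic $(0,1)$-form representing $u$. By the K\"ahler
identities for unitary flat bundles, $Dv=0$. We view the values of $v$ as
homogeneous polynomial maps $N_y\to N_y$ of degree $n+1$.
\end{defn}

\begin{lem}\label{normal.lem}
There is a smooth section $w$ of $\tilde N$, vanishing on $Y$, whose
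differential along $Y$ is the projection $T_X|_Y\to N$, and such that all
coefficients of the form $\db w-(p^*v)(w)$ vanish to order $\geq n+2$
along $Y$.
\end{lem}

Proof. Take a partition of unity $\chi_k$ on $Y$ subordinate to the $V_k$
and set $w'=\sum_k(\chi_k\circ p)w^{(k)}$. On $V_j$ we have
$$
\db w'=\sum_k\db(\chi_k\circ p)\cdot\bigl(w^{(k)}-w^{(j)}\bigr).
$$
Since $dp$ is complex linear along $Y$, the form
$\db(\chi\circ p)-p^*\db\chi$ vanishes at the points of $Y$ for every smooth
$\chi$. Hence $\db w'=(p^*v')(w')$ up to terms of order $n+2$, where
$v'=\sum_k\db\chi_k\cdot h_{jk}$ is the Dolbeault representative of $u$.

Write $v=v'+\db s$ and set $w=w'+(p^*s)(w')$. Differentiating the
coefficients of $s$ adds $(p^*\db s)(w')$, up to terms of order $n+2$.
The terms that come from differentiating the argument of $s$, and from
replacing $w'$ by $w$ in $v$, have order $\geq 2n+1\geq n+2$. \qed

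\section{Levi forms of tubes}

\begin{say}[Coordinates]\label{coord.say}
The map $(p,w)$ is a diffeomorphism of $V$ onto a neighborhood of the zero
section of $N$, and we identify the two. The operators $\partial,\db$ always
refer to the complex structure of $X$.

Local holomorphic coordinates $z_\alpha$ on $Y$ and the components $w_i$ of
$w$ in a parallel orthonormal frame are smooth coordinates on $V$. In
pointwise formulas over $y\in Y$ we assume that
$\omega=i\sum dz_\alpha\wedge d\bar z_\alpha$ at $y$. This is achieved from
a finite atlas by bounded linear changes, so all estimates are uniform
in $y$.

Let $O_k$ be the space of smooth functions on $V\setminus Y$ such that every
partial derivative involving $j$ differentiations in $w,\bar w$, and any
number in $z,\bar z$, is $O(|w|^{k-j})$. It contains the smooth functions on
$V$ that vanish to order $k$ along $Y$. Coefficient by coefficient, we have
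$$
\db z_\alpha\in O_1\qtq{and}
\db w=\sum_\alpha v_\alpha(z,w)\,d\bar z_\alpha+O_{n+2}.
\eqno{(\ref{coord.say}.1)}
$$

A differential form has {\it weight} $\geq k$ if the coefficient of each
monomial containing $j$ of the $dw_i,d\bar w_i$ is in $O_{k-j}$. The exterior
derivative preserves this property. If $g\in O_k$, then by
(\ref{coord.say}.1) and the chain rule
$$
\db g=\sum_\alpha g_{\bar z_\alpha}d\bar z_\alpha+\sum_i g_{\bar w_i}d\bar w_i
+(\mbox{weight}\geq k+1).
\eqno{(\ref{coord.say}.2)}
$$
In particular, $\partial\db g=d\db g$ has weight $\geq k$.

Set $f_\alpha:=\langle v_\alpha(z,w),w\rangle$ and
$f:=\sum f_\alpha d\bar z_\alpha$. Each $f_\alpha$ has bidegree $(n+1,1)$ in
$(w,\bar w)$. With $\beta=\sum\bar w_i\db w_i$ we have
$\db|w|^2=\sum w_id\bar w_i+\beta-\bar\beta$, and therefore
$$
\partial\db|w|^2=\sum_i dw_i\wedge d\bar w_i+df-d\bar f
+(\mbox{weight}\geq n+3).
\eqno{(\ref{coord.say}.3)}
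$$
\end{say}

\begin{defn}\label{L.defn}
For a 2-form $\theta$ put
$\tr\theta:=\sum_\alpha\theta(\partial/\partial z_\alpha,
\partial/\partial\bar z_\alpha)$. The Euclidean volume form in the $w_i$ is
a globally defined closed form $\nu$ on $N$, and
$$
m\cdot i\theta\wedge p^*\omega^{m-1}\wedge\nu=(\tr\theta)\,p^*\omega^m\wedge\nu.
\eqno{(\ref{L.defn}.1)}
$$
Define two real operators by
$$
\cL g:=\tr\partial\db g\qtq{and}
\Delta g:=\sum_\alpha g_{z_\alpha\bar z_\alpha}.
$$
Both have smooth coefficients on $V$, and $\Delta$ is the Laplacian of $Y$
along the leaves of the flat connection.

Every $K$-invariant function on $\C^r\setminus 0$ extends by parallel
transport to $N\setminus Y$. We use the same letter for the extension.
\end{defn}

\begin{lem}\label{L.lem}
Notation as above.
\begin{enumerate}
\item If $g\in O_k$ then $\cL g-\Delta g\in O_{k+1}$.
\item $\cL|w|^2\in O_{n+3}$.
\item Let $\chi$ be a smooth $K$-invariant function with compact support in
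a small punctured ball of $\C^r$. Then
$\int_V\chi\cdot\cL g\cdot p^*\omega^m\wedge\nu=0$ for every smooth $g$.
\end{enumerate}
\end{lem}

Proof. Applying $\tr\circ\, d$ to (\ref{coord.say}.2) gives (1). The part of
$df$ that contains no $dw_i,d\bar w_i$ is $\langle(Dv)(w),w\rangle=0$, so (2)
follows from (\ref{coord.say}.3). Finally, the form
$\chi\cdot p^*\omega^{m-1}\wedge\nu$ is closed with compact support and
$\partial\db g$ is exact. Thus (3) follows from (\ref{L.defn}.1) and Stokes'
theorem. \qed
\medskip

For $b>0$ define a function on $N\setminus Y$ by
$$
Q_b:=\sum_\alpha\Bigl(|v_\alpha|^2
-\sum_i\Bigl|\frac{\partial f_\alpha}{\partial w_i}\Bigr|^2
+n^2\Bigl(1+\frac1b\Bigr)\frac{|f_\alpha|^2}{|w|^2}\Bigr).
$$
It satisfies $Q_b(tw)=|t|^{2n+2}Q_b(w)$ for $t\in\C^*$, and $|w|^2Q_b$ is a
real polynomial on each fiber.

\begin{prop}\label{levi.prop}
Let $b>0$ and $\rho=|w|^2+\psi$, where $\psi\in O_{n+3}$ is real. Near $Y$
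there is a real function
$$
T=\cL\rho+Q_b+O\bigl(|w|^{2n+3}\bigr)
$$
with the following properties.
\begin{enumerate}
\item Where $T<0$, the Levi form of $\rho^{-b}$ has at least $2$ positive
eigenvalues.
\item Where $T>0$, it has at least $r$ negative eigenvalues.
\end{enumerate}
\end{prop}

Proof. We abbreviate $O(|w|^k)$ to $[k]$. For vectors of type $(1,0)$ set
$$
L(\xi,\eta):=\partial\db\rho(\xi,\bar\eta),\qquad
H(\xi,\eta):=L(\xi,\eta)-(b+1)\frac{(\xi\rho)\overline{(\eta\rho)}}{\rho},
$$
and write $L(\xi)=L(\xi,\xi)$, $H(\xi)=H(\xi,\xi)$. The Levi form of
$\rho^{-b}$ is $-b\rho^{-b-1}H$.
\medskip

{\it The Levi matrix.} Let $Z_\alpha,W_i$ be the frame of $T^{1,0}_X$ dual to
$\partial z_\alpha,\partial w_i$. By (\ref{coord.say}.1),
$$
Z_\alpha=\frac{\partial}{\partial z_\alpha}
+[1]\frac{\partial}{\partial\bar z}
+\bigl(\bar v_\alpha+[n+2]\bigr)\frac{\partial}{\partial\bar w},\qquad
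W_i=\frac{\partial}{\partial w_i}+[1]\frac{\partial}{\partial\bar z}
+[n+2]\frac{\partial}{\partial\bar w}.
$$
Evaluating a form of weight $\geq k$ on these vectors or their conjugates
gives $[k-j]$, where $j$ is the number of the $W_i,\bar W_i$ among the
arguments. Since $\partial\db\psi$ has weight $\geq n+3$, the formula
(\ref{coord.say}.3) also holds for $\partial\db\rho$. We obtain that
$$
\begin{array}{ll}
L(W_i,W_j)=\delta_{ij}+[1],\quad &
L(W_i,Z_\alpha)=\partial f_\alpha/\partial w_i+[n+2],\\[3pt]
W_i\rho=\bar w_i+[n+2], & Z_\alpha\rho=\bar f_\alpha+[n+3].
\end{array}
\eqno{(\ref{levi.prop}.1)}
$$
In $L(W_i,Z_\alpha)$ the main term comes from $df$. The other two forms in
(\ref{coord.say}.3) contribute only to the error, because
$d\bar w(\bar Z_\alpha)=0$, $dz(W_i)=0$ and $dz(\bar Z_\alpha)=[1]$.
\medskip

{\it The horizontal trace.} Let $P_\alpha$ and $P'_\alpha$ be the
$(1,0)$-parts of $\partial/\partial z_\alpha$ and
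$\partial/\partial\bar z_\alpha$. Then
$\partial/\partial z_\alpha=P_\alpha+\bar P'_\alpha$. As $\partial\db\rho$
has type $(1,1)$,
$$
\cL\rho=\sum_\alpha\bigl(L(P_\alpha)-L(P'_\alpha)\bigr).
$$
Using $\partial=d-\db$ and (\ref{coord.say}.1), we can write
$$
P_\alpha=\sum_\gamma M_{\alpha\gamma}Z_\gamma+[n+2]W,\qquad
P'_\alpha=\sum_\gamma M'_{\alpha\gamma}Z_\gamma-\sum_iv_{\alpha i}W_i+[n+2]W,
$$
where $M={\mathbf 1}+[1]$ and $M'=[1]$. The Hermitian matrix
$M^t\bar M-M'^t\bar M'$ equals ${\mathbf 1}+[1]$, so it is $B^t\bar B$ for
some $B={\mathbf 1}+[1]$. Put $E_\alpha:=\sum_\gamma B_{\alpha\gamma}Z_\gamma$.

Since $L(W_i,Z_\gamma)=[n+1]$, all the mixed terms in $L(P_\alpha)$ and
$L(P'_\alpha)$ are $[2n+3]$. Thus
$$
\sum_\alpha L(E_\alpha)=\cL\rho+\sum_\alpha|v_\alpha|^2+[2n+3].
$$
The estimates (\ref{levi.prop}.1) also hold with $E_\alpha$ in place of
$Z_\alpha$. Therefore
$$
\sum_\alpha H(E_\alpha)=\cL\rho+\sum_\alpha\Bigl(|v_\alpha|^2
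-(b+1)\frac{|f_\alpha|^2}{|w|^2}\Bigr)+[2n+3].
\eqno{(\ref{levi.prop}.2)}
$$

{\it Eliminating the normal directions.} Identify the span ${\mathcal W}$ of
the $W_i$ with $\C^r$. Up to an error $[1]$, the restriction of $H$ to
${\mathcal W}$ has the eigenvalue $-b$ on $\C w$ and the eigenvalue $1$ on
$w^\perp$. So near $Y$ it is nondegenerate, with one negative and $r-1$
positive eigenvalues. Furthermore,
$$
H(W_i,E_\alpha)=c_{\alpha i}+[n+2]\qtq{where}
c_{\alpha i}=\frac{\partial f_\alpha}{\partial w_i}
-(b+1)\frac{\bar w_if_\alpha}{|w|^2}.
$$
By Euler's identity, the functional $\eta\mapsto\sum_ic_{\alpha i}\eta_i$
takes the value $(n-b)f_\alpha/|w|$ on $w/|w|$. Its restriction to $w^\perp$
has square norm
$$
R_\alpha:=\sum_i\Bigl|\frac{\partial f_\alpha}{\partial w_i}\Bigr|^2
-(n+1)^2\frac{|f_\alpha|^2}{|w|^2}.
$$
Let $E'_\alpha\in E_\alpha+{\mathcal W}$ be the vector that is $H$-orthogonal
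to ${\mathcal W}$. Completing the square gives
$$
H(E'_\alpha)=H(E_\alpha)-R_\alpha
+\frac{(n-b)^2}{b}\cdot\frac{|f_\alpha|^2}{|w|^2}+[2n+3].
$$
Set $T:=\sum_\alpha H(E'_\alpha)$. Since
$$
(n+1)^2-(b+1)+\frac{(n-b)^2}{b}=n^2\Bigl(1+\frac1b\Bigr),
$$
(\ref{levi.prop}.2) shows that $T=\cL\rho+Q_b+[2n+3]$.

If $T<0$ then $H(E'_\alpha)<0$ for some $\alpha$, so $H$ has at least 2
negative eigenvalues. If $T>0$ then $H(E'_\alpha)>0$ for some $\alpha$, so
$H$ has at least $r$ positive eigenvalues. \qed

\section{Averaging over the holonomy group}

In (\ref{levi.prop}) the term $\cL\rho$ may be much larger than $Q_b$, and
$Q_b$ need not have a sign. Both problems are dealt with by the choice
of $\psi$.

\begin{defn}\label{av.defn}
For a continuous function $g$ on $N\setminus Y$ and $w\in\C^r\setminus 0$, set
$$
\Av(g)(w):=\frac1{\int_Y\omega^m}\int_Y\Bigl(\int_Kg(\tau_ykw)\,dk\Bigr)\omega^m,
$$
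where $dk$ is the Haar probability measure and $\tau_y:\C^r\to N_y$ is
parallel transport along any path. This is a $K$-invariant function.

Let $\cP_k$ be the flat bundle on $Y$ whose fiber at $y$ consists of the real
homogeneous polynomials of degree $k$ in $w,\bar w$ on $N_y$. Integration
over the unit sphere gives it a parallel metric. On smooth sections of
$\cP_k$, the operator $\Av$ is the orthogonal projection to the parallel
sections, and $\Delta$ is a negative multiple of $D^*D$. By Hodge theory,
$$
\mbox{a section $g$ of $\cP_k$ is in the image of $\Delta$ iff $\Av(g)=0$.}
\eqno{(\ref{av.defn}.1)}
$$
\end{defn}

The following holds for every holonomy group.

\begin{thm}\label{general.thm}
Assume that $(Y,X)$ has type $n$ and let $b>0$. There is a real function
$\rho\in|w|^2+O_{n+3}$ with the following properties on a punctured
neighborhood of $Y$.
\begin{enumerate}
\item If $\Av(Q_b)<0$ on the unit sphere, then the Levi form of $\rho^{-b}$
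has at least $2$ positive eigenvalues everywhere.
\item If $\Av(Q_b)>0$ on the unit sphere, then it has at least $r$ negative
eigenvalues everywhere.
\end{enumerate}
\end{thm}

Proof. First we construct, for $n+3\leq k\leq 2n+3$, real functions
$\rho_k\in|w|^2+O_{n+3}$ that are smooth on $V$ and satisfy
$\cL\rho_k\in O_k$. By (\ref{L.lem}.2) we can start with $\rho_{n+3}=|w|^2$.

Given $\rho_k$, Taylor expansion gives $\cL\rho_k=g_k+O_{k+1}$, where $g_k$
is a section of $\cP_k$. Let $\chi$ be any smooth $K$-invariant function with
compact support in $\C^r\setminus 0$. Apply (\ref{L.lem}.3) to
$\chi(w/\epsilon)$, divide by $\epsilon^{k+2r}$ and let $\epsilon\to 0$.
We get that
$$
\int_{\C^r}\chi\cdot\Av(g_k)\,\nu=0.
$$
Since $\Av(g_k)$ is $K$-invariant, it is zero. By (\ref{av.defn}.1) there is
a section $\psi_k$ of $\cP_k$ with $\Delta\psi_k=-g_k$. By (\ref{L.lem}.1) we
can take $\rho_{k+1}=\rho_k+\psi_k$.

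Next, again by (\ref{av.defn}.1), there is a section $q$ of $\cP_{2n+4}$ with
$$
\Delta q=|w|^2\bigl(\Av(Q_b)-Q_b\bigr).
$$
Note that $q/|w|^2\in O_{2n+2}\subset O_{n+3}$, and that $\Delta$ commutes
with multiplication by $|w|^{-2}$. Set $\rho:=\rho_{2n+3}+q/|w|^2$. Then
$$
\cL\rho+Q_b=\Av(Q_b)+O_{2n+3}
$$
by (\ref{L.lem}.1). Since $\Av(Q_b)$ is homogeneous of degree $2n+2$, both
claims follow from (\ref{levi.prop}). \qed
\medskip

The mean of $Q_b$ over a whole sphere can be computed explicitly.

\begin{lem}\label{gauss.lem}
Let $v=(v_1,\dots,v_r):\C^r\to\C^r$ be a homogeneous holomorphic polynomial
map of degree $n+1$ and $f=\sum v_i\bar w_i$. On the unit sphere $S$, with
its standard measure,
$$
\int_S\Bigl(|v|^2-\sum_i|\partial f/\partial w_i|^2\Bigr)
=-n(n+r+1)\int_S|f|^2.
$$
\end{lem}

Proof. Let $(\ ,\ )$ and $\|\ \|$ refer to $L^2$ of the Gaussian measure
$\gamma=e^{-|w|^2}\nu$. On holomorphic polynomials,
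$\partial_i=\partial/\partial w_i$ is adjoint to multiplication by $w_i$.
Hence $\sum_j\|\partial_jg\|^2=k\|g\|^2$ if $g$ is homogeneous of degree $k$.
Also, for holomorphic polynomials $g_1,\dots,g_r$,
$$
\Bigl\|\sum_ig_i\bar w_i\Bigr\|^2=\sum_{i,j}(w_jg_i,w_ig_j)
=\sum_{i,j}\bigl(\partial_i(w_jg_i),g_j\bigr)
=\sum_i\|g_i\|^2+\Bigl\|\sum_i\partial_ig_i\Bigr\|^2.
$$
Use this for $g_i=v_i$ and for $g_i=\partial_jv_i$. With
$\dv v=\sum\partial_iv_i$, we get
$$
\|f\|^2=\|v\|^2+\|\dv v\|^2\qtq{and}
\sum_j\|\partial_jf\|^2=(n+1)\|v\|^2+n\|\dv v\|^2.
$$
Thus $\|v\|^2-\sum_j\|\partial_jf\|^2=-n\|f\|^2$.

If $h$ is homogeneous of degree $2k$, then
$\int h\gamma=\frac12\Gamma(k+r)\int_Sh$. The integrands on the two sides
have degrees $2n+2$ and $2n+4$, which accounts for the factor $n+r+1$. \qed

\begin{say}[Proof of (\ref{main.thm})]
The function $\Av(Q_b)$ is invariant under $K$ and under the scalars of
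absolute value 1. By (\ref{trans.lem}) it is constant on the unit sphere.
Its value there is the mean of $Q_b$ over the unit sphere bundle of $N$.
By (\ref{gauss.lem}), this mean is
$$
\Bigl(-n(n+r+1)+n^2+\frac{n^2}{b}\Bigr)\kappa
=n\Bigl(\frac nb-(r+1)\Bigr)\kappa,
$$
where $\kappa$ is the mean of $\sum_\alpha|f_\alpha|^2$. Since $v\neq 0$ and
$v_{\alpha i}=\partial f_\alpha/\partial\bar w_i$, we have $\kappa>0$. So
$\Av(Q_b)$ is negative if $b>n/(r+1)$ and positive if $b<n/(r+1)$.

To prove (1), take $b=a/2$ and $\Phi=\rho^{-b}$ as in (\ref{general.thm}.1).
The function $\rho$ is comparable to $\delta^2$. Its radial derivative is
positive near $Y$, so $\Phi$ has no critical points.

To prove (2), choose $b$ with $a/2<b<n/(r+1)$ and take $\rho$ as in
(\ref{general.thm}.2). Fix a small $\epsilon>0$. For $t>0$, the function
$\varphi-t\rho^{-b}$ tends to $-\infty$ along $Y$. Unless it is identically
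$-\infty$ on $\{0<|w|\leq\epsilon\}$, it has a finite maximum on this set.
The Levi form of $t\rho^{-b}$ has at least $r$ negative eigenvalues and
$\varphi$ is $(r-1)$--plurisubharmonic, so the maximum is not at an interior
point. Hence
$$
\varphi\leq t\rho^{-b}+\max_{|w|=\epsilon}\varphi
\qtq{for} 0<|w|\leq\epsilon.
$$
Now let $t\to 0$. \qed
\end{say}

\section{Pseudoconcave neighborhoods}

\begin{say}[Proof of (\ref{main.cor})]
Take the function $\Phi=\rho^{-b}$ constructed for (\ref{main.thm}.1). For
$c\gg 1$ the sets $U_c:=Y\cup\{\Phi>c\}$ are connected, have smooth boundary,
and form a fundamental system of relatively compact neighborhoods of $Y$.
At a point $x\in\partial U_c$, the Levi form of $\Phi$ is positive on a
2-plane, hence on some complex tangent vector $\xi$ of $\partial U_c$. This
is pseudoconcavity in the sense of Andreotti.

The Levi polynomial of $\Phi$ at $x$ defines a smooth hypersurface. A small
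disc in it, tangent to $\xi$ at $x$, lies in $U_c\cup\{x\}$. Let $\varphi$
be plurisubharmonic near $\bar U_c$. If its maximum on $\bar U_c$ is attained
at $x$, then $\varphi$ is constant on this disc. Thus the maximum is always
attained in $U_c$, and so $\varphi$ is constant on $U_c$. Plurisubharmonic
functions extend across submanifolds of codimension $\geq 2$, which completes
the proof of (1).

Andreotti \cite{and} proves both assertions of (2) for every connected
complex manifold that contains a nonempty, relatively compact open subset
with pseudoconcave boundary.

For (3) we use the argument of Napier--Ramachandran \cite{n-r}. Let
$\pi:X'\to X$ be the connected covering that corresponds to the image of
$\pi_1(Y)$, and fix $x\in X$. A sufficiently ample line bundle $A$ has a
singular metric whose curvature dominates a K\"ahler form, which is smooth
outside $x$, and whose weight at $x$ is $\dim X\cdot\log|\zeta|^2$ up to a
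smooth function, in local coordinates $\zeta$. The $L^2$ existence theorem
for $\db$ \cite{dem} on the complete K\"ahler manifold $X'$ gives, for each
$x'\in\pi^{-1}(x)$, a holomorphic section of $\pi^*(K_X\otimes A)$ that is
nonzero at $x'$ and vanishes on the rest of $\pi^{-1}(x)$.

A tubular neighborhood of $Y$ lifts to an open subset of $X'$, and these
sections stay linearly independent on it. By (2), $\pi^{-1}(x)$ is finite.

In case (4), $\Phi$ extends to an exhaustion function of $X\setminus Y$ whose
Levi form has $\dim X-r+1=2$ positive eigenvalues outside a compact set. That
is, $X\setminus Y$ is $r$-convex. On such a manifold, coherent cohomology is
finite dimensional in degrees $\geq r$ \cite{a-g}. \qed
\end{say}

\begin{say}[Proof of (\ref{exmp.prop})]
Both examples come from the same construction. In case (1), let $G=GL_r(\C)$
and let $\Sigma$ be the set of vector fields
$$
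\sigma(w)=\ell(w)^{n+1}e\qtq{where $\ell$ is linear and} \ell(e)=0.
$$
In case (2), let $G=SO_r(\C)$, set $n=1$, and let $\Sigma$ be the set of
vector fields
$$
\sigma(w)=\ell(w)Aw\qtq{where $A\in\mathfrak{so}_r(\C)$ is nilpotent and}
\ell\circ A=0.
$$
Here we take $N$ with holonomy $SO_r({\mathbb R})$. This is possible since
$\pi_1(Y)$ maps onto a free group of rank 2, and such an $N$ is stable.

In both cases $\Sigma$ is $G$-invariant and spans a nonzero subspace. The
flows $\exp(t\sigma)$ are polynomial in $(t,w)$; they are
$w+t\ell(w)^{n+1}e$ and $\exp(t\ell(w)A)w$, respectively.

The span of $\Sigma$ defines a flat direct summand
$F\subset N\otimes S^{n+1}N^*$. By Riemann--Roch, $H^1(Y,F)\neq 0$. Choose an
affine cover $Y=U_0\cup U_1$ such that $N$ is trivial on $U_0$ as an
algebraic $G$-bundle. (For $SO_r$ this uses Tsen's theorem.) Then $H^1(Y,F)$
is spanned by the cocycles $c\cdot\sigma$, where $c$ is a regular function on
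$U_0\cap U_1$ and $\sigma\in\Sigma$. Pick one whose class is not zero.

Glue the total spaces of $N|_{U_0}$ and $N|_{U_1}$ by $\exp(c\sigma)$. We get
a smooth variety that is affine over $Y$, hence quasi-projective. Let $X$ be
a smooth projective compactification of it. The zero sections give an
embedding $Y\subset X$ with normal bundle $N$. The fiber coordinates give a
lift as in (\ref{type.defn}), and its Ueda class is $\pm[c\sigma]\neq 0$.

In case (1), stability implies that $H^0(Y,N\otimes S^kN^*)=0$ for $k\geq 2$.
Thus the lift is unique and the type is $n$. In case (2) the type is 1. The
gluing preserves the quadratic form on $N$, which therefore defines a
nonconstant holomorphic function near $Y$. \qed
\end{say}

\end{document}
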